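\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptions}{The Assumptions}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\ocap}{\operatorname{cap}}
\newcommand{\hper}{h_{\operatorname{per}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\overline{B}}
\newcommand{\e}{\epsilon}

\begin{document}

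\title[Tail entropy at small scales]{Tail Entropy at Small Scales for Expanding Thurston Maps and Expanding Branched Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the $\e$-tail entropy of an expanding Thurston map for small $\e$. Without periodic critical points it equals $\kappa/|\log\e|+O(|\log\e|^{-2})$, with an explicit constant $\kappa>0$, for each visual metric and, if the map is rational, for the spherical metric. With a periodic critical point it does not depend on $\e$. More generally, for every expanding branched covering map on $S^2$, postcritically-finite or not, we compute the entropy of every small infinite Bowen ball, up to a bounded change of its radius. It follows that Z.~Li's characterization of asymptotic $h$-expansiveness holds for all such maps, although the convergence can be arbitrarily slow. Finally, we show that this characterization fails on $S^3$.
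\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An observer who cannot resolve distances smaller than $\e$ misses part of the orbit structure of a dynamical system. Weak expansion properties say that the missed part carries little entropy. For a continuous map $f$ on a compact metric space $(X,d)$, put
\[
\Phi_\e(x)=\{y\in X \mid d(f^n(x),f^n(y))\le\e \text{ for all } n\ge0\},
\qquad
h^*(f,\e)=\sup_{x\in X}h(f,\Phi_\e(x)),
\]
where $h(f,Z)$ is the topological entropy of $f$ on a set $Z$. We call $\Phi_\e(x)$ an \emph{infinite Bowen ball} and $h^*(f,\e)$ the \emph{$\e$-tail entropy}. Following R.~Bowen \cite{Bow72} and M.~Misiurewicz \cite{Mi76}, the map $f$ is \emph{$h$-expansive} if $h^*(f,\e)=0$ for some $\e>0$, and \emph{asymptotically $h$-expansive} if $h^*(f,\e)\to0$ as $\e\to0$.

A \emph{Thurston map} is a branched covering map on $S^2$ of degree at least $2$ whose critical points have finite orbits. Expanding Thurston maps and their visual metrics were studied by M.~Bonk and D.~Meyer \cite{BM17}, and in a wider setting by P.~Ha\"issinsky and K.~Pilgrim \cite{HP09}; see Section~\ref{sctMaps}. Z.~Li \cite[Theorem~1.1]{Li15} proved that such a map is never $h$-expansive, and that it is asymptotically $h$-expansive exactly when none of its critical points is periodic. So $h^*(f,\e)$ is positive, and one knows when it tends to $0$. Our first theorem says what it is. Write $\deg_f(x)$ for the local degree, and set
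\[
D(f)=\sup_{n\in\N,\,x\in S^2}\deg_{f^n}(x),
\qquad
\hper(f)=\max_{n\in\N,\, f^n(x)=x}\frac1n\log\deg_{f^n}(x).
\]
If $f$ has no periodic critical points, then each orbit meets each critical point at most once, so $2\le D(f)<+\infty$ and $\hper(f)=0$.

\begin{theorem}\label{thmThurston}
Let $f\colon S^2\to S^2$ be an expanding Thurston map, and let $S^2$ carry a visual metric for $f$ with expansion factor $\Lambda$.
\begin{enumerate}
\item[(i)] If $f$ has no periodic critical points, then as $\e\to0$,
\[
h^*(f,\e)=\frac{\log D(f)\,\log\Lambda}{|\log\e|}+O\Big(\frac1{|\log\e|^2}\Big).
\]
\item[(ii)] Otherwise, $h^*(f,\e)=\hper(f)>0$ for all sufficiently small $\e$.
\end{enumerate}
\end{theorem}

The order of the error term cannot be improved for all visual metrics, as one sees by multiplying the metric by a constant.

We recall the closest earlier work. The proofs in \cite{Li15} give upper and lower bounds at a fixed scale for an iterate of $f$, but these bounds do not match. Z.~Li and H.~Zheng \cite{LZ23} extended the qualitative statements to metric coarse expanding conformal systems, for which the local degrees of all iterates are bounded. Z.~Li and X.~Shi \cite{LS24} showed that a periodic critical point of an expanding Thurston map destroys the upper semi-continuity of the measure-theoretic entropy, and they estimated the defect; by \cite{Mi76}, this defect is a lower bound for $h^*(f,\e)$. Rational maps \cite{Ly83} and $C^\infty$-maps \cite{Bu97} are asymptotically $h$-expansive. Rates of convergence for smooth maps were studied by Y.~Yomdin \cite{Yo91} and by D.~Burguet, G.~Liao, and J.~Yang \cite{BLY15}. The latter found the order $1/|\log\e|$, up to constant factors, for polynomial interval maps with a homoclinic tangency, and constructed $C^\infty$-maps with arbitrarily slow convergence.

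In the spherical metric, the constant also depends on multipliers. Let $f$ be a rational expanding Thurston map, i.e., a postcritically-finite rational map whose Julia set is the whole sphere, and let $\post f$ be its postcritical set. Each $y\in f^{-1}(\post f)$ lands on a repelling cycle, say of period $p$ and multiplier $\lambda$. Put $\chi(y)=\frac1p\log|\lambda|$ and $D(y)=\max_{n}\deg_{f^n}(y)$.

\begin{theorem}\label{thmRational}
Let $f$ be a rational expanding Thurston map. Then for the spherical metric, $h^*(f,\e)=\kappa/|\log\e|+O(|\log\e|^{-2})$ as $\e\to0$, where
\[
\kappa=\max\Big\{\frac{\chi(y)\log D(y)}{D(y)} \Bigm| y\in f^{-1}(\post f)\setminus\post f\Big\}>0.
\]
\end{theorem}

For example, if $f(z)=1-2/z^2$, then the only such $y$ is $0$, with $D(0)=4$ and $\chi(0)=\log4$, so $\kappa=(\log2)^2$.

Theorem~\ref{thmThurston} comes from a result that needs no hypothesis on the critical orbits and describes each Bowen ball separately. Let $f$ be an expanding branched covering map on $S^2$, with set of critical points $\crit f$, and let $d$ be a visual metric with expansion factor $\Lambda$. For $\delta,r>0$, define
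\[
\phi_{\delta,r}(x)=\sum_{\substack{c\in\crit f\\ \delta<d(x,c)\le r}}\log\deg_f(c),
\qquad
L(x,r)=\sup_{\delta>0}\,\limsup_{n\to+\infty}\frac1n\sum_{j=0}^{n-1}\phi_{\delta,r}(f^j(x)).
\]
For $c,c'\in\crit f$, let $\tau_r(c,c')=\min\{n\in\N\mid d(f^n(c),c')\le\Lambda^nr\}$, and put
\begin{equation}\label{eqGamma}
\Gamma(r)=\max\frac{\sum_{i=1}^q\log\deg_f(c_i)}{\sum_{i=1}^q\tau_r(c_i,c_{i+1})}.
\end{equation}
The maximum is over the finitely many lists $c_1,\dots,c_q$ of distinct critical points, with $q\geq1$ and $c_{q+1}=c_1$. Both $L$ and $\Gamma$ are non-decreasing in $r$.

\begin{theorem}\label{thmMain}
Let $f\colon S^2\to S^2$ be an expanding branched covering map, and let $S^2$ carry a visual metric for $f$. Then there exist $K\ge1$ and $\e_0>0$ such that for each $\e\in(0,\e_0]$,
\begin{enumerate}
\item[(i)] $L(x,\e/K)\le h(f,\Phi_\e(x))\le L(x,K\e)$ for every $x\in S^2$;
\item[(ii)] $\Gamma(\e/K)\le h^*(f,\e)\le\Gamma(K\e)$.
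\end{enumerate}
\end{theorem}

If $\mu$ is a non-atomic ergodic measure, then by the ergodic theorem $L(x,r)=\sum_c\mu(\cB(c,r))\log\deg_f(c)$ for $\mu$-almost every $x$. So $\mu$-almost every Bowen ball has positive entropy as soon as the support of $\mu$ contains a critical point. Part~(ii) has the following consequences.

\begin{cor}\label{corGeneral}
Let $f\colon S^2\to S^2$ be an expanding branched covering map, and $d$ a visual metric for $f$ with expansion factor $\Lambda$.
\begin{enumerate}
\item[(i)] The map $f$ is not $h$-expansive. If it has no periodic critical points, it is asymptotically $h$-expansive. Otherwise, $h^*(f,\e)=\hper(f)>0$ for all sufficiently small $\e$.
\item[(ii)] If $f$ has no periodic critical points, then
\[
\liminf_{\e\to0}|\log\e|\,h^*(f,\e)\ge\log D(f)\,\log\Lambda,
\]
and the corresponding upper limit is finite if and only if there exists $b>0$ with $d(f^n(c),c)\ge b^n$ for all $c\in\crit f$ and $n\in\N$.
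\end{enumerate}
\end{cor}

Without a condition on recurrence, there is no rate at all.

\begin{theorem}\label{thmSlow}
Let $a\colon(0,1)\to(0,+\infty)$ satisfy $a(\e)\to0$ as $\e\to0$. Then there exists an expanding branched covering map $f\colon S^2\to S^2$ without periodic critical points such that, for each visual metric, $h^*(f,\e)\ge a(\e)$ for all sufficiently small $\e$.
\end{theorem}

After Corollary~\ref{corGeneral}, one would like to remove the restriction on the dimension as well. At a fixed branch point, the local degree of $f^n$ grows exponentially in every dimension, and one may expect this to force entropy at all scales. It does not.

\begin{theorem}\label{thmThree}
There exists an expanding branched covering map $f\colon S^3\to S^3$ that has a fixed point of local degree $2$ and is asymptotically $h$-expansive.
\end{theorem}

Products with the doubling map on a torus give such examples on closed manifolds of every dimension at least $3$. Our methods need expansion, and they leave the following open.

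\begin{question}
What is the analog of Theorem~\ref{thmRational} for an arbitrary rational map?
\end{question}

The paper is organized as follows. Section~\ref{sctNotation} fixes notation, Section~\ref{sctMaps} reviews expanding maps and visual metrics, and Section~\ref{sctAssumptions} lists our standing assumptions. In Section~\ref{sctTail} we prove Theorem~\ref{thmMain} and then the sharp asymptotics. As in \cite{Li15}, we count backward orbits by trees that branch near critical points. The new steps are to show that almost all of the possible branching occurs inside the Bowen ball, and that visits very close to a periodic critical point contribute nothing. Section~\ref{sctExamples} contains the proofs of Theorems~\ref{thmSlow} and~\ref{thmThree}. For the latter, we make the curve of branch values so thick that an orbit which often comes close to it must, at most of those times, lie exactly on it.

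\section{Notation}\label{sctNotation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Open and closed balls are denoted by $B(x,r)$ and $\cB(x,r)$, and the Hausdorff distance by $\dist$. In counting arguments we abbreviate $f^j(x)$ and $f^j(y)$ to $x_j$ and $y_j$, and we set $S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$.

A set is \emph{$(n,\eta)$-separated} if any two distinct points $x,y$ in it satisfy $d(x_j,y_j)>\eta$ for some $0\le j<n$. If $s_n(Z,\eta)$ is the largest cardinality of such a subset of $Z$, then
\[
h(f,Z)=\lim_{\eta\to0}\limsup_{n\to+\infty}\frac1n\log s_n(Z,\eta).
\]

\section{Expanding branched covering maps}\label{sctMaps}

A continuous map $f\colon S^2\to S^2$ is a \emph{branched covering map} if near each point $x$ it has the form $z\mapsto z^k$ in orientation-preserving charts centered at $x$ and $f(x)$. Here $k=\deg_f(x)$, and $x$ is \emph{critical} if $k\ge2$. We always assume $\deg f\ge2$, so the finite set $\crit f$ is nonempty. We put $\post f=\bigcup_{n\in\N}f^n(\crit f)$. On a closed manifold of higher dimension, a branched covering map is a continuous, open, finite-to-one map, and a \emph{branch point} is a point where it is not locally injective.

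An \emph{$n$-pullback} of a connected open set $V$ is a component of $f^{-n}(V)$, where $n\in\N_0$. A \emph{disk} is an open subset of $S^2$ homeomorphic to $\R^2$. We use the following standard facts about branched covering maps on $S^2$ (see \cite{BM17,HP09}). Each $n$-pullback $W$ of $V$ is mapped properly onto $V$ by $f^n$, and all points of $V$ have the same number of preimages in $W$, counted with local degree. If $V$ is a disk, then $f$ is injective on each $1$-pullback that has no critical point. If a disk contains at most one critical value, then its $1$-pullbacks are disks.

\begin{definition}
A branched covering map is \emph{expanding} if there is a finite cover $\mathcal U_0$ by connected open sets such that the mesh of the cover $\mathcal U_n$ by their $n$-pullbacks tends to $0$.
\end{definition}

This is the expansion axiom of \cite{HP09}. For the ergodic theory of such maps, see \cite{DPTUZ21}.

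\begin{definition}\label{defVisual}
A metric $d$ inducing the topology of $S^2$ is a \emph{visual metric} for $f$ with \emph{expansion factor} $\Lambda>1$ if there exist $C\ge1$ and $r_0>0$ such that
\begin{enumerate}
\item[(V1)] $d(f^n(x),f^n(y))\le C\Lambda^nd(x,y)$ for all $x,y\in S^2$ and $n\in\N_0$;
\item[(V2)] each ball $\cB(x,r)$ with $0<r\le r_0$ lies in a disk $V(x,r)$ whose $n$-pullbacks have diameter at most $C\Lambda^{-n}r$, for all $n\in\N_0$.
\end{enumerate}
\end{definition}

The next lemma is essentially contained in \cite[Chapter~3]{HP09} and \cite[Chapter~8]{BM17}. We prove it in the form that we need.

\begin{lemma}
Each expanding branched covering map on $S^2$ has a visual metric. An expanding Thurston map and a visual metric for it in the sense of \cite{BM17} satisfy the two definitions above, with the same expansion factor.
\end{lemma}

\begin{proof}
The $n$-pullbacks of a small connected open set are small, uniformly in $n$. For large $n$ this follows from expansion, and for each remaining $n$ it holds because $f^n$ collapses no continuum. So we may take $\mathcal U_0$ to consist of disks none of whose pullbacks contains two critical values. Then each $\mathcal U_n$ consists of disks. By the Lebesgue Number Lemma, there is $k\in\N$ such that the following holds for $n=0$, and hence, by pulling back, for all $n$:
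\begin{itemize}
\item[$(*)$] for each $x$, the union of all members of $\bigcup_{j\ge n+k}\mathcal U_j$ containing $x$ lies in one member of $\mathcal U_n$.
\end{itemize}
Let $m(x,y)$ be the supremum of all $n$ such that a member of $\mathcal U_n$ contains $x$ and $y$, with $\sup\emptyset=0$. Put $\Lambda=2^{1/k}$ and $q=\Lambda^{-m}$. By $(*)$, we have $q(x,z)\le2\max\{q(x,y),q(y,z)\}$. By Frink's lemma \cite{Fr37}, this inequality yields a metric $d$ with $q/4\le d\le q$. Since $m(f^n(x),f^n(y))\ge m(x,y)-n$, we get (V1). The members of $\mathcal U_n$ have diameter at most $\Lambda^{-n}$, and by $(*)$ each closed ball of radius $\Lambda^{-n-k}/4$ lies in one of them. So $d$ induces the topology and satisfies (V2).

For the second statement we use \cite[Chapters~5 and~8]{BM17}. There $d$ is comparable to $\Lambda^{-m}$, where $m(x,y)$ is the largest $n$ such that $x$ and $y$ lie in intersecting $n$-tiles. The map $f$ sends $(n+1)$-tiles to $n$-tiles, which gives (V1). The $0$-flowers cover $S^2$, and their $n$-pullbacks are the $n$-flowers, which are disks of diameter $O(\Lambda^{-n})$. Fix $k$ so large that for each $z$, one $0$-flower contains every pair of intersecting tiles of a common level at least $k$ whose union contains $z$. Pulling back, we see that $\{y\mid m(x,y)\ge n+k\}$ lies in one $n$-flower. This gives (V2).
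\end{proof}

\section{The Assumptions}\label{sctAssumptions}

The following data are fixed in Sections~\ref{subsctLemmas} to~\ref{subsctRates}, and constants there depend only on them.

\begin{assumptions}\quad
\begin{enumerate}
\item $f\colon S^2\to S^2$ is an expanding branched covering map. We put $n_c=\card(\crit f)$ and $M=\sum_{c\in\crit f}\log\deg_f(c)$.
\item $d$ is a visual metric for $f$, with $\Lambda$, $C$, $r_0$, and $V(x,r)$ as in Definition~\ref{defVisual}.
\item $R_f$ is the finite set formed by $\crit f$ and the orbits of the periodic critical points. The number $\rho>0$ is so small that the balls $B(a,\rho)$, $a\in R_f$, are disjoint, and each lies in a chart centered at $a$ in which $f$ is a power map.
\end{enumerate}
\end{assumptions}

By (3), each point has at most $\deg_f(a)$ preimages in $B(a,\rho)$, counted with local degree.

\section{Tail entropy at small scales}\label{sctTail}

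\subsection{Technical lemmas}\label{subsctLemmas}

\begin{lemma}\label{lmLift}
There is $C_1\ge1$ such that for all $x,z\in S^2$ and $n\in\N_0$, some $y\in f^{-n}(z)$ satisfies $d(x_j,y_j)\le C_1\Lambda^{j-n}d(x_n,z)$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
We may assume $s=d(x_n,z)>0$. If $s\le r_0$, take $y$ in the $n$-pullback of $V(x_n,s)$ containing $x$. Otherwise, by compactness and connectedness, we can go from $x_n$ to $z$ in a bounded number of steps of length at most $r_0$. Apply the first case to each step in turn.
\end{proof}

In particular, each ball is mapped onto $S^2$ by some iterate of $f$.

\begin{lemma}\label{lmLocal}
Let $r_1=\min\{r_0/(C^2\Lambda),\rho/(2C)\}$ and $0<r\le r_1$.
\begin{enumerate}
\item[(i)] If $d(x,\crit f)>C^3r$, then $f$ is injective on $\cB(x,r)$.
\item[(ii)] If $c\in\crit f$ and $d(z,f(c))\le r$, then the preimages of $z$ in $B(c,\rho)$, together with $c$, form a set of diameter at most $Cr$. If $z\ne f(c)$, there are exactly $\deg_f(c)$ such preimages.
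\item[(iii)] For each $\eta>0$ there is $\delta>0$ such that $\Phi_{r_1}(x)\subseteq B(c,\eta)$ whenever $c$ is a periodic critical point and $d(x,c)\le\delta$.
\item[(iv)] For each $\theta>0$ there is $\delta>0$ such that for all $x$ and $n$, the point $x_j$ is within $\delta$ of a non-periodic critical point for at most $\theta n+n_c$ indices $0\leq j<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (V1) and (V2), the connected set $V(x,r)$ lies in a $1$-pullback of $V(f(x),C^2\Lambda r)$. This pullback has diameter at most $C^3r$, so it contains no critical point.

(ii) Let $a\in R_f$, and let $W$ be a $1$-pullback of a connected open set $W'$, with $a\in W\subseteq B(a,\rho)$. Each point of $W'$ has at least $\deg_f(a)$ preimages in $W$, counted with local degree. So it has exactly that many, and
\begin{equation}\label{eqAll}
f^{-1}(W')\cap B(a,\rho)=W.
\end{equation}
Now take $a=c$ and $W'=V(f(c),r)$.

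(iii) Let $y\in\Phi_{r_1}(c)$ and $n\in\N$. For $0\le j\le n$, let $W_j$ be the $(n-j)$-pullback of $V(f^n(c),r_1)$ containing $f^j(c)$. By \eqref{eqAll} and descending induction, $y_j\in W_j$. Thus $d(y,c)\le C\Lambda^{-n}r_1$ for all $n$, and $\Phi_{r_1}(c)=\{c\}$. Since $\{(x,y)\mid y\in\Phi_{r_1}(x)\}$ is compact, (iii) follows.

(iv) Fix an integer $k\ge n_c/\theta$. If $c$ is not periodic and $\delta$ is small, then $\cB(c,\delta)$ is disjoint from its first $k$ images. So it contains $x_j$ for at most $n/k+1$ indices $j<n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}

We take $\e$ so small that $2\e\le r_1$ and $4C^3\e<\rho$.

\begin{proof}[Proof of the upper bound in {\rm(i)}]
Put $r=2C^3\e$, and fix $\eta\in(0,\e]$ and $\theta>0$. Let $\mathcal V$ be a finite cover of $S^2$ by disks $V(z,\eta/C)$ that includes $V(c,\eta/C)$ for each $c\in\crit f$. All pullbacks of its members have diameter at most $\eta$. By Lemma~\ref{lmLocal}, we can choose $\delta\in(0,r)$ such that part~(iv) of that lemma holds, and $\Phi_\e(z)\subseteq V(c,\eta/C)$ whenever $c$ is a periodic critical point and $d(z,c)\le\delta$.

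Given $n\in\N$ and $y\in\Phi_\e(x)$, choose $W_n\in\mathcal V$ containing $y_n$. For $j=n-1,\dots,0$, define $W_j$ as follows.
\begin{enumerate}
\item[(a)] If $d(x_j,c)\le\delta$ for a periodic critical point $c$, let $W_j=V(c,\eta/C)$.
\item[(b)] Otherwise, let $W_j$ be the $1$-pullback of $W_{j+1}$ containing $y_j$.
\end{enumerate}
Since $y_j\in\Phi_\e(x_j)$, in both cases $y_j\in W_j$ and $\diam W_j\le\eta$. Hence $s_n(\Phi_\e(x),\eta)$ is at most the number of sequences $(W_n,\dots,W_0)$ that occur.

Which case applies at time $j$ depends only on $x$. In case~(a) there is one possible $W_j$. In case~(b), fix $W_{j+1}$ and a point $w\in W_{j+1}$. The possible sets $W_j$ are disjoint, and each contains a preimage of $w$ in $\cB(x_j,2\e)$. If $d(x_j,\crit f)>r$, there is at most one such preimage by Lemma~\ref{lmLocal}(i). If $d(x_j,c)\le r$ with $c\in\crit f$, there are at most $\deg_f(c)$, because $\cB(x_j,2\e)\subseteq B(c,\rho)$. Therefore
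\[
\log s_n(\Phi_\e(x),\eta)\le\log\card\mathcal V+S_n\phi_{\delta,r}(x)+(\theta n+n_c)\log\deg f.
\]
As $\theta$ and $\eta$ are arbitrary, $h(f,\Phi_\e(x))\le L(x,r)$.
\end{proof}

\begin{proof}[Proof of the lower bound in {\rm(i)}]
Put $s=(1-\Lambda^{-1})\e/C$ and $r=s/(C^2\Lambda)$. Say that $z$ is \emph{linked} to $w$ if there is a chain of sets $W_0,\dots,W_k$ such that $w\in W_0$, $z\in W_k$, consecutive sets intersect, and each $W_i$ is an $i$-pullback of a disk of the form $V(\cdot,s)$. The diameters of these sets add up to at most $\e$. Suppose $z$ is linked to $x_{j+1}$. We claim:
\begin{enumerate}
\item[(a)] some preimage of $z$ is linked to $x_j$;
\item[(b)] if $d(x_j,c)\le r$ with $c\in\crit f$, then every preimage $z'$ of $z$ in $B(c,\rho)$ is linked to $x_j$.
\end{enumerate}
Pullbacks are mapped onto the sets they come from. So a chain can be lifted by $f$, one set at a time, starting from any preimage of either endpoint. For (a), lift it starting from $x_j$, and put $V(x_j,s)$ in front.

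For (b), note that $d(x_{j+1},f(c))\le C\Lambda r=s/C$, so $d(z,f(c))\le2\e$. By Lemma~\ref{lmLocal}(ii), $d(z',c)\le2C\e$. Lift the chain starting from $z'$. Its other end contains a preimage $x'$ of $x_{j+1}$, and $d(x',c)\le(2C+1)\e<\rho$. By Lemma~\ref{lmLocal}(ii) again, $d(x',x_j)\le s$. So we can again put $V(x_j,s)$ in front. The claim is proved.

Fix $\delta,\theta>0$. By Lemma~\ref{lmLocal}, choose $\delta'\in(0,r_1)$ such that part~(iv) of that lemma holds for $\delta'$, and $\Phi_\e(z)\subseteq B(c,\delta)$ whenever $c$ is a periodic critical point and $d(z,c)\le\delta'$. Put $\eta=\delta'/C^3$.

For $n\in\N$ we build a tree with root $x_n$ at level $n$. Its vertices at level $j$ are points linked to $x_j$. The children of a vertex $z$ at level $j+1\geq 1$ are the following preimages of $z$.
\begin{enumerate}
\item[(1)] If $\phi_{\delta,r}(x_j)=0$, take one child, given by (a).
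\item[(2)] If $\delta<d(x_j,c)\le r$ with $c\in\crit f$, and $z$ has a preimage in $\cB(c,\delta')$, take one such preimage.
\item[(3)] If $\delta<d(x_j,c)\le r$ with $c\in\crit f$, and $z$ has no preimage in $\cB(c,\delta')$, take all $\deg_f(c)$ preimages of $z$ in $B(c,\rho)$.
\end{enumerate}
Each leaf $y$ satisfies $d(y_j,x_j)\le\e$ for $j<n$ and $y_n=x_n$, so $y\in\Phi_\e(x)$. By Lemma~\ref{lmLocal}(i), distinct children of one vertex are more than $\eta$ apart. So the set of leaves is $(n,\eta)$-separated.

Suppose that (2) is used at level $j$ on the path to a leaf $y$. Then $d(y_j,c)\le\delta'$, while $x_j\in\Phi_\e(y_j)$ and $d(x_j,c)>\delta$. So $c$ is not periodic. Thus (2) is used at most $\theta n+n_c$ times on each path. If $\pi(y)$ is the product of the numbers of children along the path to $y$, then
\[
\log\pi(y)\ge S_n\phi_{\delta,r}(x)-(\theta n+n_c)\log\deg f.
\]
The numbers $1/\pi(y)$ add up to $1$, so there are at least $\min_y\pi(y)$ leaves. (The same weights are used for an upper bound in \cite{Li15}.) Since $\eta$ is independent of $n$, and $\delta,\theta$ are arbitrary, $h(f,\Phi_\e(x))\ge L(x,r)$.
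\end{proof}

\begin{lemma}\label{lmGamma}
If $f$ has no periodic critical points, then $\Gamma(r)\to0$ as $r\to0$. Otherwise, $\Gamma(r)=\hper(f)$ for all sufficiently small $r$.
\end{lemma}

\begin{proof}
Fix $k\in\N$. For small $r$, if $n=\tau_r(c,c')\le k$, then $f^n(c)=c'$. So if a list in \eqref{eqGamma} has denominator $t\le k$, then $f^t(c_1)=c_1$, and its quotient is at most $\frac1t\log\deg_{f^t}(c_1)\le\hper(f)$. Each other list has quotient at most $M/k$. Thus $\Gamma(r)\le\max\{\hper(f),M/k\}$ for small $r$. Listing the critical points along a periodic orbit shows that $\Gamma(r)\ge\hper(f)$ for all $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}{\rm(ii)}]
By part~(i), after enlarging $K$ and decreasing $\e_0$, it suffices to compare $\sup_xL(x,\cdot)$ with $\Gamma$. Let $r$ be small.

Suppose that an orbit visits $\cB(c,r)$ and, $n\geq1$ steps later, $\cB(c',r)$, where $c,c'\in\crit f$. Then $d(f^n(c),c')\le2C\Lambda^nr$ by (V1), so $n\ge\tau_{2Cr}(c,c')$. The successive visits of a finite orbit to these balls form a walk on $\crit f$. Such a walk decomposes into simple cycles and one simple path. Hence $S_n\phi_{\delta,r}\le n\Gamma(2Cr)+M$ for all $n$, and $L(x,r)\le\Gamma(2Cr)$ for all $x$.

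For the lower bound, assume first that $f$ has no periodic critical points. Take a list attaining $\Gamma(r)$ and extend it periodically. Put $t_1=0$ and $t_{i+1}=t_i+\tau_r(c_i,c_{i+1})$. Starting from $z_1=c_1$, Lemma~\ref{lmLift} gives points $z_i$ with $f^{t_i}(z_i)=c_i$ and
\[
d(f^j(z_{i+1}),f^j(z_i))\le C_1\Lambda^{j-t_i}r\qquad\text{for }0\le j\le t_{i+1}.
\]
Their limit $x$ satisfies $d(f^{t_i}(x),c_i)\le r'$ for all $i$, where $r'=C_1r/(1-\Lambda^{-1})$. By Lemma~\ref{lmLocal}(iv), the frequency of visits within $\delta$ of $\crit f$ tends to $0$ with $\delta$. So $L(x,r')\ge\Gamma(r)$.

Now assume that $c$ is a periodic critical point whose cycle attains $\hper(f)$. Choose a closed ball $B\subseteq V(c,r/C)\setminus\{c\}$, and $k\in\N$ with $f^k(B)=S^2$. For a multiple $l$ of the period of $c$, let $W$ be the $l$-pullback of $V(c,r/C)$ containing $c$. The set $E=W\cap f^{-l}(B)$ is compact, and $f^{l+k}(E)=S^2$. So some $x$ satisfies $f^{(l+k)i}(x)\in E$ for all $i\in\N_0$. For $0\le j<l$, the set $f^j(E)$ is a compact subset of $\cB(f^j(c),r)\setminus\{f^j(c)\}$. Hence $L(x,r)\ge\frac l{l+k}\hper(f)$. Let $l\to+\infty$ and apply Lemma~\ref{lmGamma}.
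\end{proof}

\subsection{Proofs of Corollary~\ref{corGeneral} and Theorem~\ref{thmThurston}}\label{subsctRates}

\begin{proof}[Proof of Corollary~\ref{corGeneral}]
Since $\Gamma>0$, part~(i) follows from Theorem~\ref{thmMain}(ii) and Lemma~\ref{lmGamma}.

For (ii), let $c_1,\dots,c_q$ be the successive critical points on an orbit, chosen so that the product of their local degrees is $D(f)$. As $r\to0$, the numbers $\tau_r(c_i,c_{i+1})$ with $i<q$ stay bounded. Also $\tau_r(c_q,c_1)\le|\log r|/\log\Lambda+O(1)$, since $S^2$ has finite diameter. So
\begin{equation}\label{eqLower}
\Gamma(r)\ge\frac{\log D(f)\,\log\Lambda}{|\log r|+O(1)},
\end{equation}
which gives the first assertion.

Suppose that $d(f^n(c),c)\ge b^n$ for all $c$ and $n$, where we may assume $b<1$. For a list in \eqref{eqGamma} with denominator $t$, the triangle inequality and (V1) give $b^t\le d(f^t(c_1),c_1)\le n_cC\Lambda^tr$. So $t\log(\Lambda/b)\ge|\log r|-O(1)$, and $\Gamma(r)=O(1/|\log r|)$.

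Conversely, suppose that $\Gamma(r)\le A/|\log r|$ for $r\le r_2$, where $r_2<1$. For $r=d(f^n(c),c)>0$, we have $\tau_r(c,c)\le n$, so $\Gamma(r)\ge(\log2)/n$. Hence $r\ge\min\{r_2,e^{-An/\log2}\}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmThurston}]
Part~(ii) is contained in Corollary~\ref{corGeneral}. For (i), let $b>0$ be the least distance between distinct points of the finite set $\crit f\cup\post f$. In a list in \eqref{eqGamma}, call the step from $c_i$ to $c_{i+1}$ a \emph{jump} if $f^n(c_i)\ne c_{i+1}$ for $n=\tau_r(c_i,c_{i+1})$. For a jump, $\Lambda^nr\ge b$. As no critical point is periodic, the number $k$ of jumps is positive. The jumps cut the cyclic list into $k$ strings, each lying on one orbit. So the numerator is at most $k\log D(f)$, and for $r<b$,
\[
\Gamma(r)\le\frac{\log D(f)\,\log\Lambda}{\log(b/r)}.
\]
Combine this with \eqref{eqLower} and Theorem~\ref{thmMain}(ii).
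\end{proof}

\subsection{Proof of Theorem~\ref{thmRational}}

In this subsection, balls and distances refer to the spherical metric $\sigma$. The map $f$ has no periodic critical points, all its cycles are repelling, and $P=\post f$ has at least three points (see \cite{BM17}). Put $Y=f^{-1}(P)\setminus P$ and $s=\card P$. For $y\in f^{-1}(P)$, the point $f^s(y)$ is periodic and $D(y)=\deg_{f^s}(y)$. A critical point whose orbit contains the largest number of critical points is not in $P$. So it lies in $Y$, and $\kappa>0$.

\begin{proof}[Proof of the upper bound]
Let $M_n(x)$ be the largest cardinality of a fiber of $f^n$ on the set $\{z\mid\sigma(f^j(z),x_j)\le2\e\text{ for }0\le j\le n\}$. For $\eta\le\e$, cover the sphere by finitely many disks all of whose pullbacks have diameter at most $\eta$. Each of these disks has at most $M_n(x)$ $n$-pullbacks that meet $\Phi_\e(x)$. So
\[
h(f,\Phi_\e(x))\le\limsup_{n\to+\infty}\frac1n\log M_n(x).
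\]

Near $y\in Y$, the map $f^s$ is $z\mapsto z^{D(y)}$ in conformal charts. So there are $\varrho>0$ and $C_2\ge1$ such that $f^s$ is at most $D(y)$-to-one on $B(y,2\varrho)$, and is injective on $\cB(z,r)$ whenever $C_2r<\sigma(z,y)<\varrho$. Decreasing $\varrho$, we may assume that distinct points of $Y\cup P$ are more than $2\varrho$ apart, and that $f^j(B(y,\varrho))$ avoids the $\varrho$-neighborhood of $Y$ for $1\le j\le s$.

Call $t\in\N_0$ an \emph{entry} at $y\in Y$ if $x_t\in B(y,\varrho)$, and call it \emph{deep} if $\sigma(x_t,y)\le2C_2\e$. The windows $[t,t+s)$ of distinct entries are disjoint.

We claim that for small $\e$, uniformly in $x$, the map $f$ is injective on $\cB(x_j,2\e)$ whenever $j\ge s$ lies in no window. If it is not injective there, then $x_j$ is close to a critical point $c$, and so $x_{j-s}$ is close to some $u\in f^{-s}(c)$. Since $c$ is not periodic, $u\notin f^{-1}(P)$. Let $i\in\{1,\dots,s\}$ be least with $f^i(u)\in f^{-1}(P)$. Then $f^i(u)\in Y$, and $j-s+i$ is an entry whose window contains $j$. This proves the claim.

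We now count preimages backward in time. A complete window contributes a factor of at most $D(y)$ if its entry is deep, and $1$ otherwise. Hence $M_n(x)\le(\deg f)^{2s}\prod D(y)$, with one factor for each deep entry $t<n$.

After a deep entry $t$ at $y$, we have $\sigma(x_{t+s},f^s(y))=O(\e^{D(y)})$. Linearizing at the cycle of $f^s(y)$, we see that the orbit stays within $\varrho$ of this cycle for $D(y)|\log\e|/\chi(y)-O(1)$ steps. So the time $l$ until the next entry satisfies $l\ge(|\log\e|-C_3)D(y)/\chi(y)$, for a constant $C_3$. Thus $\log D(y)\le\kappa l/(|\log\e|-C_3)$. Summing over the deep entries gives $h^*(f,\e)\le\kappa/(|\log\e|-C_3)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We construct a small horseshoe; compare the case of interval maps in \cite{BLY15}. Let $y\in Y$ attain $\kappa$, and write $D=D(y)$, $\chi=\chi(y)$, and $q=f^s(y)$. Let $U$ be a small round disk centered at $y$ whose closure avoids $P$. All inverse branches of all iterates of $f$ are defined on a fixed larger disk, and they omit $P$. By Montel's theorem, they are uniformly Lipschitz on $U$.

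There is $b>0$ such that for small $r$, the $s$-pullback of $B(q,br^D)$ containing $y$ has degree $D$ and lies in $B=\cB(y,r)\subseteq U$. By expansion and Lemma~\ref{lmLift}, some fixed inverse branch maps $U$ into a small linearizing neighborhood of $q$. Follow it by inverse branches along the cycle of $q$. We obtain a branch $G$ of $f^{-n}$ with $G(U)\subseteq B(q,br^D)$ and $n\le D|\log r|/\chi+O(1)$. Hence there are $D$ branches $g_1,\dots,g_D\colon U\to B$ of $f^{-(n+s)}$, with disjoint images, such that $f^s\circ g_i=G$.

Let $X$ be the set of points whose orbits under $f^{n+s}$ stay in $\bigcup_ig_i(B)$. All itineraries through these disjoint compact sets occur, so $h(f,X)\ge(\log D)/(n+s)$. Each set $f^j(X)$ lies either in $f^i(B)$ with $0\le i<s$, or in $f^i(G(B))$ with $0\le i<n$. Since $f^i\circ G$ is an inverse branch, $\diam f^j(X)\le C_4r$ for a constant $C_4$. With $r=\e/C_4$, we get $X\subseteq\Phi_\e(x)$ for each $x\in X$. So $h^*(f,\e)\ge\kappa/(|\log\e|+O(1))$.
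\end{proof}

\section{Examples}\label{sctExamples}

\subsection{Basic construction}

Both examples are Latt\`es-type maps followed by a homeomorphism. This way of producing expanding maps appears in \cite{HP12}.

Let $k\in\{2,3\}$. Let $G$ be the orientation-preserving subgroup of the group generated by the reflections of $\R^k$ in the hyperplanes on which one coordinate is an integer. The quotient $\Pi^k=\R^k/G$ consists of two unit cubes glued along their boundaries, so it is homeomorphic to $S^k$. Its quotient metric $d_0$ is geodesic and has diameter at most $4$. Let $o$ be the image of the origin. For an even $N\in\N$, multiplication by $N$ induces a Lipschitz branched covering map $T$ on $\Pi^k$ of degree $N^k$. Its inverse is a union of finitely many Lipschitz branches defined on the two cubes. Lifting to $\R^k$ shows that
\begin{equation}\label{eqT}
\dist(T^{-1}(x),T^{-1}(y))\le d_0(x,y)/N.
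\end{equation}

\begin{lemma}\label{lmPillow}
Let $H\colon\Pi^k\to\Pi^k$ be $(N/14)$-Lipschitz, and put $F_H(x)=T^{-1}(H(x))$. Then $F_H$ is $\frac12$-Lipschitz for the Hausdorff distance, and each set $F_H(x)$ is $(4/N)$-dense. If $H$ is an orientation-preserving homeomorphism, then $f=H^{-1}\circ T$ is an expanding branched covering map with $f^{-1}=F_H$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eqT}. Let $Z\subseteq\Pi^k$ have diameter $r<1/2$ and contain the image of $w\in\R^k$. The preimage of $Z$ in $\R^k$ lies in the product of the closed $r$-neighborhoods of the sets $\pm w_i+2\Z$. This product is a $G$-invariant, locally finite union of disjoint boxes with sides at most $4r$. So the components of $T^{-1}(Z)$ have diameter at most $4\sqrt3\,r/N\le7r/N$. Thus pulling back by $f$ at least halves the diameter of each small connected open set.
\end{proof}

We will also use S.~Nadler's contraction principle \cite{Na69} in the following form. Suppose $\Psi$ assigns nonempty compact sets to the points of a ball $\cB(t,2r)$ in a compact metric space, $\Psi$ is $\frac12$-Lipschitz, and $t$ is within $r$ of $\Psi(t)$. Then $s\in\Psi(s)$ for some $s$ in this ball. Indeed, start at $t$ and repeatedly pass to a nearest point of the image; the step lengths are at most $r,r/2,r/4,\dots$.

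\subsection{Proof of Theorem~\ref{thmSlow}}

We let two critical points take turns in being almost periodic, in the manner of Khintchine's construction of singular vectors.

Let $k=2$. The critical values of $T$ are corners of $\Pi^2$. All corners are mapped to $o$, which is not critical. Fix two corners $v_1,v_2\ne o$ and points $c_i\in T^{-1}(v_i)$. These points are critical.

Take disjoint bi-Lipschitz charts centered at $v_1$ and $v_2$ that contain no other corner. Let $\Delta$ be a small open ball around $(v_1,v_2)$ in $\Pi^2\times\Pi^2$, for the maximum metric, which we also denote by $d_0$. For $t=(t_1,t_2)\in\Delta$, define $H_t(x)=x-\psi(x)t_i$ in the $i$-th chart, where $\psi$ is a fixed cutoff function equal to $1$ near $0$. Put $H_t(x)=x$ elsewhere. If $\Delta$ is small, then $H_t$ is a bi-Lipschitz homeomorphism with $H_t(t_i)=v_i$, and
\[
d_0(H_t(x),H_s(y))\le L_0\big(d_0(x,y)+d_0(t,s)\big)
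\]
for a constant $L_0$. Fix an even $N\ge14L_0$. Then $f_t=H_t^{-1}\circ T$ is expanding, and $f_t(c_i)=t_i$. Each critical point is mapped to $t_1$ or $t_2$, or lands on the fixed point $o$. So if $t_1$ and $t_2$ are not periodic, then $f_t$ has no periodic critical points.

By \eqref{eqT} and induction on $n$, the set $f_t^{-n}(z)$ is $2^{2-n}$-dense, and $\dist(f_t^{-n}(z),f_s^{-n}(z))\le d_0(t,s)/2$. Applying the contraction principle to $s\mapsto f_s^{-n}(z)\times f_s^{-n'}(z')$ gives the following statement, and the same with the indices exchanged.
\begin{itemize}
\item[$(**)$] Suppose that $t\in\Delta$, $f_t^n(t_1)=z$, and $z'\in\Pi^2$. For each neighborhood of $t$ and all large $n'$, this neighborhood contains a parameter $s$ with $f_s^n(s_1)=z$ and $f_s^{n'}(s_2)=z'$.
\end{itemize}

Choose $\e_n\in(0,1)$ decreasing to $0$ such that $a(\e)\le(\log2)/n$ for $\e\le\e_n$. Let $i(m)\in\{1,2\}$ have the parity of $m$. We construct nested closed balls $\Delta_m\subseteq\Delta$ and increasing integers $n_m$ such that $f_t^{n_m}$ fixes $c_{i(m)}$ when $t$ is the center of $\Delta_m$, and such that for all $t\in\Delta_{m+1}$,
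\begin{enumerate}
\item[(a)] $t_{i(m+1)}$ is not a periodic point of $f_t$ of period at most $m$;
\item[(b)] $d_0\big(f_t^{n_m}(c_{i(m)}),c_{i(m)}\big)\le(\e_{n_{m+1}})^{n_{m+1}}$.
\end{enumerate}
We get $\Delta_1$ and $n_1$ from $(**)$. Given $\Delta_m$, use $(**)$ to move its center slightly so that $f_t^{n_m}$ still fixes $c_{i(m)}$, and $t_{i(m+1)}$ lands on $o$. Then (a) holds on a neighborhood $U\subseteq\Delta_m$ of the new parameter. By $(**)$ again, there are $t\in U$ and $n_{m+1}>n_m$ such that $f_t^{n_m}$ fixes $c_{i(m)}$ and $f_t^{n_{m+1}}$ fixes $c_{i(m+1)}$. A small ball $\Delta_{m+1}\subseteq U$ around this $t$ satisfies (b).

Let $f=f_t$ with $t\in\bigcap_m\Delta_m$. By (a), it has no periodic critical points. Let $d$ be a visual metric for $f$, and $L_1>1$ a Lipschitz constant of $f$ for $d_0$. For a small fixed $b>0$, each $d_0$-ball of radius $bL_1^{-n}$ is connected and is mapped by $f^n$ into a disk $V(z,r_0)$. So its $d$-diameter is at most $C\Lambda^{-n}r_0$. Hence $d\le C'd_0^\alpha$ for some $C',\alpha>0$. If $m$ is large and $\e_{n_{m+1}}<\e\le\e_{n_m}$, then (b) gives $d(f^{n_m}(c_{i(m)}),c_{i(m)})\le\e/K$. By Theorem~\ref{thmMain}(ii),
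\[
h^*(f,\e)\ge\Gamma(\e/K)\ge(\log2)/n_m\ge a(\e).
\]
This proves Theorem~\ref{thmSlow}.\qed

\subsection{Technical lemmas in dimension three}

Let $k=3$. Let $E\subseteq\Pi^3$ be the union of the twelve edges of the cube, $E_0$ the union of the three edges at $o$, and $B_T$ the compact set of branch points of $T$. The local degree of $T$ at the image of $x\in\R^3$ is the ratio of the orders of the stabilizers of $Nx$ and $x$ in $G$. Since $N$ is even, it follows that
\begin{equation}\label{eqEdges}
T(B_T)\subseteq E,\qquad T(E)\subseteq E_0,\qquad B_T\cap E_0\subseteq T^{-2}(o)\setminus\{o\}.
\end{equation}

Choose an edge disjoint from $E_0$. Near its midpoint, $\Pi^3$ is the product of an interval and a cone of angle $\pi$. So there is a bi-Lipschitz chart there, meeting no other edge, in which $E$ is the first coordinate axis and whose image contains the closed unit ball $\BB$ of $\R^3$. Let $\Omega\subseteq\Pi^3$ correspond to the open unit ball, and put $A=E\cap\overline\Omega$. All Euclidean notions below refer to this chart. Near each point of $T^{-1}(A)$, the map $T$ is the two-fold winding about the arc $T^{-1}(E)$. In particular, $T$ has local degree $2$ there, and the restriction of $T$ to $T^{-1}(A)$ is locally injective.

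We now fix an even $N$ so large that the following hold. Each map that is the identity outside $\Omega$ and is $4$-Lipschitz from $\overline\Omega$ to itself in the chart is $(N/14)$-Lipschitz for $d_0$. The closed $d_0$-ball of radius $8/N$ around the center of $\Omega$ lies in $\{|x|<1/4\}$.

A \emph{bead} is a set $\beta(\BB)$, where $\beta$ is an orientation-preserving smooth embedding of a neighborhood of $\BB$ into $\Omega$.

\begin{definition}
Let $Q$ be a finite union of disjoint beads. A map $H\colon\Pi^3\to\Pi^3$ is \emph{admissible} with \emph{bead set} $Q$ if
\begin{enumerate}
\item[(a)] $H$ is the identity outside a compact subset of $\Omega$, and it maps $\Omega$ to itself with Euclidean Lipschitz constant less than $4$;
\item[(b)] $H$ collapses the beads to distinct points of $A$, and it is a locally bi-Lipschitz homeomorphism from $\Pi^3\setminus Q$ onto the complement of these points;
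\item[(c)] each bead has a parametrization $\beta$ such that $H(\beta(x))=a+b(|x|-1)x/|x|$ for $1\le|x|\le1+\theta$, with some $a\in A$ and $b,\theta>0$.
\end{enumerate}
The \emph{thread} $I_H$ of $H$ is the closure of $H^{-1}(A)\setminus Q$.
\end{definition}

Call a set \emph{$m$-rectifiable} if it is covered by countably many Lipschitz images of subsets of $\R^m$. By (b) and (c), the thread is $1$-rectifiable, and $H^{-1}(A)=Q\cup I_H$.

For a continuous map $H$, a \emph{backward orbit} of length $n$ is a sequence $w_1,\dots,w_n$ with $w_{j+1}\in F_H(w_j)=T^{-1}(H(w_j))$. For a compact set $Z$, let $m_n(Z)$ be the largest number of indices $j$ with $w_j\in Z$ in such a sequence. This is subadditive in $n$, and we put
\[
\ocap_H(Z)=\lim_{n\to+\infty}m_n(Z)/n=\inf_{n\in\N}m_n(Z)/n.
\]
If $H$ is a homeomorphism, this is the orbit capacity of M.~Shub and B.~Weiss \cite{SW91} for $H^{-1}\circ T$. It is monotone and finitely subadditive in $Z$. Limits of backward orbits are backward orbits, so the formula with the infimum gives the following \emph{stability}: if $\ocap_H(Z)<\alpha$, then $Z$ has a compact neighborhood $Z'$ such that $\ocap_{H'}(Z')<\alpha$ for all $H'$ uniformly close to $H$.

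\begin{lemma}[Splitting beads]\label{lmSplit}
Let $H$ be admissible with bead set $Q$, and let $Q'\subseteq\inter Q$ be a finite union of disjoint beads. Then $H$ is a uniform limit of admissible maps with bead set $Q'$.
\end{lemma}

\begin{proof}
We use the disk theorem: two orientation-preserving embeddings of a finite disjoint union of closed balls into $\inter\BB$ differ by a compactly supported diffeomorphism (see \cite[Chapter~8, Section~3]{Hi76}).

Consider a bead $\beta(\BB)$ of $Q$, with $a,b,\theta$ as in (c). We may assume that the collars in (c) are disjoint. There is a compactly supported diffeomorphism of $\inter\BB$ that, for each bead $\beta'(\BB)$ of $Q'$ inside $\beta(\BB)$, turns $\beta^{-1}\circ\beta'$ into a map $x\mapsto a'+b'x$ on a neighborhood of $\BB$, with $a'$ on the first axis and $b'>0$. Follow it by a map that collapses each of the resulting round balls to its center, is radial and linear in the radius on a thin shell around it, and is the identity elsewhere. We get a Lipschitz map $\Psi\colon\BB\to\BB$ equal to the identity near $\partial\BB$. For $0<u<b\theta$, put
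\[
H'(\beta(x))=
\begin{cases}
a+u\Psi(x) & \text{if } |x|\le1,\\
a+\big(u+(b-u/\theta)(|x|-1)\big)x/|x| & \text{if } 1\le|x|\le1+\theta.
\end{cases}
\]
Do this for each bead of $Q$, and let $H'=H$ elsewhere. Then $H'$ satisfies (b) and (c) for $Q'$. The difference $H'-H$ is $u$ times a fixed Lipschitz map. So (a) holds for small $u$, and $H'\to H$ as $u\to0$.
\end{proof}

\begin{lemma}[Moving the thread]\label{lmThread}
Let $H$ be admissible with bead set $Q$, and let $\alpha>0$. There are compactly supported diffeomorphisms $g$ of $\Omega$, arbitrarily $C^1$-close to the identity, such that $H'=H\circ g$ is admissible with bead set $g^{-1}(Q)$, and $\ocap_{H'}(I_{H'})<\alpha$.
\end{lemma}

\begin{proof}
For $g$ close to the identity, $H'$ is admissible and $I_{H'}=g^{-1}(I_H)$. Write $F=F_H$ and $I=I_H$. We show by induction on $n$ that such perturbations can achieve $F^j(I)\cap I=\emptyset$ for $1\le j\le n$. This implies $\ocap_H(I)\le1/n$.

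Assume that it holds for $1\le j<n$, and let $U$ be an open neighborhood of $I$ disjoint from $F(I),\dots,F^{n-1}(I)$. By \eqref{eqEdges}, all terms that precede a point of $E$ in a backward orbit lie in $E_0$. So $F^n(I)$ avoids $E$, which contains $I\cap\partial\Omega$. Hence the compact set $I\cap F^n(I)$ lies in $U\cap\Omega$. Choose a smooth function $\psi$ equal to $1$ near this set and compactly supported in $U\cap\Omega$. For a small vector $v$, define $g$ by $g^{-1}(x)=x+\psi(x)v$.

We have $F_{H'}(I_{H'})=F(I)$, and $F_{H'}=F$ outside $U$. So $F_{H'}^j(I_{H'})=F^j(I)$ for $1\le j\le n$. For $j<n$, this set avoids $I_{H'}\subseteq U$. For small $v$, a point $x\in I$ with $g^{-1}(x)\in F^n(I)$ must be near $I\cap F^n(I)$, so $g^{-1}(x)=x+v$. Then $v$ belongs to the difference set $(F^n(I)\cap\Omega)-I$. Since $I$ and $F^n(I)$ are $1$-rectifiable, this set is $2$-rectifiable and has zero volume. Choose $v$ outside it.
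\end{proof}

The next lemma is a general position argument of the kind used by E.~Lindenstrauss \cite{Lin95} to obtain small boundaries.

\begin{lemma}[Grids of zero capacity]\label{lmGrid}
Let $H$ be admissible and $\eta>0$. Let $\mathcal P$ be the space of polynomial maps $\R^3\to\R^3$ of degree at most $3$. For almost every $\gamma\in\mathcal P$, the set
\[
\Sigma=\{x\in\overline\Omega\mid\text{some coordinate of }\gamma(x)\text{ lies in }\eta\Z\}
\]
satisfies $\ocap_H(\Sigma)=0$.
\end{lemma}

\begin{proof}
Write $F=F_H$. For each $j\in\N$, the closed set $\{x\mid x\in F^j(x)\}$ is finite. Indeed, if $x'\ne x$ both belong to it, then $x'$ is within $d_0(x,x')/2$ of the finite set $F^j(x)$. This is impossible for $x'$ close to $x$, since $x$ is then the nearest point of $F^j(x)$. So only countably many points can be repeated in a backward orbit. For almost every $\gamma$, none of them lies in $\Sigma$.

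Let $O$ be the set of quadruples of distinct points of $\overline\Omega$ that occur, in order, in some backward orbit. The iterates of $F$ consist of countably many Lipschitz branches, so $O$ is $3$-rectifiable. For each of the four positions, fix a coordinate and a value in $\eta\Z$; there are countably many such choices. Polynomials of degree at most $3$ interpolate arbitrary values at four distinct points. So, for a given quadruple, prescribing these four values imposes four independent affine conditions on $\gamma$. The solutions form a smooth bundle over the space of quadruples of distinct points, with fibers of dimension $\dim\mathcal P-4$. Its part over $O$ is $(\dim\mathcal P-1)$-rectifiable, and so projects to a null set in $\mathcal P$. Thus for almost every $\gamma$, each backward orbit has at most three terms in $\Sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmThree}}

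\emph{Step 1: construction.} Let $Q_0=\{|x|\le1/2\}$ and $Z_0=\{1/4\le|x|\le1\}$. Let $H_0$ be $0$ on $Q_0$, equal to $3(|x|-1/2)x/|x|$ for $1/2\le|x|\le3/4$, and the identity elsewhere. It is admissible. Let $\mathcal N_0$ be the space of all continuous self-maps of $\Pi^3$, with the uniform metric.

For $m\in\N$, we construct an admissible map $H_m$ with bead set $Q_m$, a compact neighborhood $Z_m$ of $\partial Q_m$, and a closed ball $\mathcal N_m\subseteq\mathcal N_{m-1}$ centered at $H_m$ of radius at most $1/m$, such that
\begin{enumerate}
\item[(1)] $Q_m\subseteq\inter Q_{m-1}$ and $Q_{m-1}\setminus Q_m\subseteq Z_{m-1}\cup Z_m$;
\item[(2)] each $H\in\mathcal N_m$ has fibers of $d_0$-diameter less than $1/m$, and satisfies $\ocap_H(Z_m)<4^{-m}$ and $H^{-1}(A)\subseteq Q_m\cup Z_m$.
\end{enumerate}

Suppose that stage $m-1$ is done. Apply Lemma~\ref{lmGrid} to $H_{m-1}$, with $\eta$ small and $\gamma$ close to the identity. The grid $\Sigma$ cuts a neighborhood of $Q_{m-1}$ into closed cells that $\gamma$ maps diffeomorphically onto cubes. For small $\eta$, the cells have diameter less than $1/m$, and each cell meeting $\partial Q_{m-1}$ lies in $\inter Z_{m-1}$. By stability, $\Sigma$ has a compact neighborhood $Z'$ with $\ocap_H(Z')<4^{-m}/2$ for all $H$ near $H_{m-1}$.

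In the interior of each cell contained in $\inter Q_{m-1}$, choose a bead whose interior contains all points of the cell outside $\inter Z'$. A slightly smaller cube with rounded edges and corners gives such a bead. The union $Q'$ of these beads satisfies
\[
Q'\subseteq\inter Q_{m-1},\qquad\partial Q'\subseteq\inter Z',\qquad
Q_{m-1}\setminus(\inter Z_{m-1}\cup\inter Z')\subseteq\inter Q'.
\]
Apply Lemma~\ref{lmSplit} and then Lemma~\ref{lmThread}. We obtain an admissible map $H_m$ with bead set $Q_m=g^{-1}(Q')$ and $\ocap_{H_m}(I_{H_m})<4^{-m}/2$. We take both perturbations so small that $H_m\in\inter\mathcal N_{m-1}$, that $\ocap_{H_m}(Z')<4^{-m}/2$, and that the three inclusions above and the bound on the diameters of the beads persist for $Q_m$.

By stability, $Z'\cup I_{H_m}$ has a compact neighborhood $Z_m$ with $\ocap_H(Z_m)<4^{-m}$ for all $H$ near $H_m$. Then (1) holds. The fibers of $H_m$ are points or beads, and $H_m^{-1}(A)=Q_m\cup I_{H_m}$ lies in the interior of $Q_m\cup Z_m$. So (2) holds on a small ball $\mathcal N_m$, by compactness.

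The maps $H_m$ converge to a map $H\in\bigcap_m\mathcal N_m$. It is surjective, as a uniform limit of surjective maps, and injective by (2). So $H$ is a homeomorphism, equal to the identity outside $\Omega$ and $4$-Lipschitz in the chart. By Lemma~\ref{lmPillow}, $f=H^{-1}\circ T$ is an expanding branched covering map, with branch set $B_T$. Put $Q_\infty=\bigcap_mQ_m$. Since $H_m(Q_\infty)\subseteq A$ for all $m$, we have $H(Q_\infty)\subseteq A$, and so
\begin{equation}\label{eqOnBranch}
f^{-1}(Q_\infty)\subseteq T^{-1}(A).
\end{equation}
We write $\ocap=\ocap_H$, and note that $\ocap(f^{-1}(Z))\le\ocap(Z)$.

\smallskip
\emph{Step 2: a fixed branch point.} By Lemma~\ref{lmPillow}, the contraction principle, and the choice of $N$, the map $f$ has a fixed point $p$ in $\{|x|<1/4\}=Q_0\setminus Z_0$. For $m\ge1$ we have $\ocap(Z_m)<1$, so $p\notin Z_m$. By (1), $p\in Q_\infty$. By \eqref{eqOnBranch}, the local degree of $f$ at $p$ is $2$.

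\smallskip
\emph{Step 3: close pairs of preimages are rare.} For $0<\eta<\e$, consider the compact set
\[
S(\eta,\e)=\{x\mid f(x')=f(x)\text{ for some }x'\text{ with }\eta\le d_0(x,x')\le\e\}.
\]
We claim that for each $m\in\N$ there is $\e>0$ such that $\ocap(S(\eta,\e))<3\cdot4^{-m}$ for all $\eta\in(0,\e)$.

Let $x$ belong to the compact set $B'=B_T\setminus f^{-1}(\inter Q_m)$. If $T(x)\in A$, then $f(x)\in H^{-1}(A)\setminus\inter Q_m\subseteq Z_m$. Otherwise, $x$ lies in $B_T\cap T^{-1}(E\setminus\Omega)$. By \eqref{eqEdges}, an orbit visits this last set at most four times: two steps after its first visit it is in $E_0$, where it stays and meets $B_T$ at most twice. Hence $\ocap(B')<4^{-m}$, and $B'$ has a compact neighborhood $B''$ with $\ocap(B'')<4^{-m}$.

The set $B''\cup f^{-1}(Q_m)$ is a neighborhood of $B_T$. So for small $\e$ it contains $S(\eta,\e)$ for all $\eta$. The restriction of $T$ to the compact set $T^{-1}(A)$ is locally injective. So for small $\e$, each $S(\eta,\e)$ also avoids $T^{-1}(A)$. By \eqref{eqOnBranch} and compactness, $S(\eta,\e)$ then avoids $f^{-1}(Q_l)$ for some $l>m$ depending on $\eta$. By (1),
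\[
S(\eta,\e)\subseteq B''\cup f^{-1}(Z_m\cup\dots\cup Z_l),
\]
and the claim follows from (2).

\smallskip
\emph{Step 4: asymptotic $h$-expansiveness.} Fix $\alpha\in(0,1/2)$. By Step~3, choose $\e>0$ with $\ocap(S(\eta/2,3\e))<\alpha$ for all $\eta\in(0,\e)$. Fix such an $\eta$, a finite $\eta$-dense set, and a point $x\in\Pi^3$. Given $y\in\Phi_\e(x)$ and $n\in\N$, call a time $j<n$ \emph{bad} if $y_j\in S(\eta/2,3\e)$. For large $n$, uniformly in $y$, there are at most $\alpha n$ bad times.

We choose points $z_n,\dots,z_0$ with $f(z_j)=z_{j+1}$ and $d_0(z_j,y_j)\le\eta$. Take $z_n$ in the finite set. Given $z_{j+1}$, Lemma~\ref{lmPillow} provides a preimage of it within $\eta/2$ of $y_j$. If $j$ is bad, let $z_j$ be this preimage. Otherwise, let $z_j$ be the preimage of $z_{j+1}$ nearest to $x_j$, with ties broken by a rule independent of $y$. In that case $d_0(z_j,x_j)\le\e+\eta/2$. The point $y_{j+1}$ has a preimage $y'$ within $\eta/2$ of $z_j$, and $d_0(y',y_j)\le3\e$. As $j$ is not bad, $d_0(y',y_j)<\eta/2$. So again $d_0(z_j,y_j)\le\eta$.

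The sequence $(z_j)$ is determined by $z_n$, the set of bad times, and one of at most $N^3$ choices at each bad time. Distinct points of an $(n,2\eta)$-separated subset of $\Phi_\e(x)$ give distinct sequences. Counting the sequences, and using that $\eta$ and $x$ are arbitrary, we get
\[
h^*(f,\e)\le-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)+3\alpha\log N.
\]
The right-hand side tends to $0$ with $\alpha$. So $f$ is asymptotically $h$-expansive.\qed

\end{document}
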